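\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\defin}[1]{{\bf\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Zl}{\Z_{(\ell)}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tors}{\operatorname{Tors}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Purely cosmetic surgeries and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the purely cosmetic surgery conjecture, and with it the oriented knot complement conjecture, holds in a finite cover of every closed oriented three-manifold. In the three-manifold itself they hold for all knots which are homotopic into a suitable finite index subgroup of the fundamental group.
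\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Let $X$ be a compact, connected, oriented three-manifold bounded by a torus. We write $X(\alpha)$ for its Dehn filling along the slope $\alpha$, and $\Delta(\alpha,\beta)$ for the distance of two slopes. The symbol $\cong$ stands for orientation-preserving diffeomorphism. In its general form, Gordon's Purely Cosmetic Surgery Conjecture \cite{GordonICM}, \cite[Problem~1.81]{Kirby} reads as follows.

\begin{conj}[PCSC]\label{conj:PCSC}
If $X$ is irreducible and $\partial X$ is incompressible, then $X(\alpha)\cong X(\beta)$ only for $\alpha=\beta$.
\end{conj}

We call a knot $K$ in a closed, connected, oriented three-manifold $Y$ \defin{cosmetic} if some surgery on $K$, with slope different from the meridian, is diffeomorphic to $Y$ as an oriented manifold. We say that \defin{PCSC holds in $Y$} if no cosmetic knot in $Y$ has irreducible, boundary-incompressible exterior. Thus Conjecture~\ref{conj:PCSC} says that PCSC holds in every $Y$. If it holds in $Y$, then every knot in $Y$ with such an exterior is determined by its oriented complement, which is the oriented knot complement conjecture \cite[Problem~1.81(D)]{Kirby} for $Y$.

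For exteriors of knots in $S^3$, the possible slopes were narrowed down in \cite{NiWu, Hanselman, DLM}, and families such as pretzel knots were treated in \cite{SSz}. A proof for all knots in $S^3$ has recently been announced \cite{OpenAI}. Much less is known in other three-manifolds. PCSC holds in $S^3$ by Gordon and Luecke \cite{GL}. The oriented knot complement conjecture is known for null-homologous knots in L-spaces \cite{Gainullin}. Lee \cite{Lee} proved it for manifolds with finite fundamental group, and for knots in rational homology spheres whose homology class is isotropic and nonzero. Following partial results in \cite{Lackenby, DL}, it has also been established for null-homotopic knots in arbitrary closed three-manifolds; see \cite[Section~1.2]{Lee} and the reference given there. Orientations cannot be ignored in these questions \cite{BHW, Ren}.

Our main result applies to every three-manifold. It replaces the trivial subgroup in the theorem on null-homotopic knots by a subgroup of finite index, and it shows that the conjecture is virtually true.

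\begin{thm}\label{thm:main}
Let $Y$ be a closed, connected, oriented three-manifold.
\begin{enumerate}
\item There is a finite index normal subgroup $N\subset \pi_1(Y)$ such that every cosmetic knot representing an element of $N$ bounds a disk.
\item There is a finite cover $\wt Y$ of $Y$ such that PCSC holds in $\wt Y$ and in every finite cover of $\wt Y$.
\end{enumerate}
\end{thm}

For a prime $\ell$, a group is \emph{residually $\ell$} if each nontrivial element survives in a finite $\ell$-group quotient. Theorem~\ref{thm:main} will be derived from the following obstruction, together with the theorem of Aschenbrenner and Friedl that three-manifold groups are virtually residually $\ell$.

\begin{thm}\label{thm:residual}
Let $K\subset Y$ be cosmetic, with surgery slope at distance $\Delta$ from the meridian, and let $\ell$ be a prime. If $K$ is null-homologous, or if $\ell$ does not divide $\Delta$, then $K$ is trivial in every finite $\ell$-group quotient of $\pi_1(Y)$. If in addition $\pi_1(Y)$ is residually $\ell$, then $K$ bounds a disk.
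\end{thm}

In many cases the covers can be described explicitly.

\begin{cor}\label{cor:examples}
PCSC holds in every closed oriented three-manifold with residually torsion-free nilpotent fundamental group. It also holds in all but finitely many principal congruence covers of prime level of any closed oriented hyperbolic three-manifold.
\end{cor}

The idea is to stack infinitely many copies of the trace of a cosmetic surgery. Correction terms show that the resulting periodic four-manifold has a diagonal intersection lattice. The deck group of a finite cover must permute the diagonal basis freely, and this pushes $K$ arbitrarily far down the mod $\ell$ derived series of $\pi_1(Y)$. The closest earlier work is \cite{Lee}, where correction terms and Donaldson's theorem are used to control the homology class of a cosmetic knot in a rational homology sphere. Closed four-manifolds built from cosmetic surgeries appear in \cite{LLP}. We do not prove Conjecture~\ref{conj:PCSC} itself; for example, our obstructions do not apply to a knot which normally generates a nontrivial perfect fundamental group.

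Section~\ref{sec:signature} introduces the cobordisms we use and lifts them to finite covers. Null-homotopic knots are treated in Section~\ref{sec:null}. We diagonalize the lattice in Section~\ref{sec:lattice}, and prove Theorem~\ref{thm:residual} in Section~\ref{sec:nilpotent}. Section~\ref{sec:large} excludes slopes at large distance in suitable covers and finishes the proof of Theorem~\ref{thm:main}. Geometrization, and the resulting residual finiteness of three-manifold groups, will be used freely.

\section{Obstructions from the signature}
\label{sec:signature}

\begin{defn}
A \defin{definite loop} at $Y$ is a cobordism $W$ from $Y$ to $Y'$, obtained by attaching $k\geq 1$ two-handles to $Y\times[0,1]$ and having signature $\sigma(W)=-k$, together with a diffeomorphism $h\colon Y'\cong Y$.
\end{defn}

The kernel of $H_2(W;\Q)\to H_2(W,Y;\Q)=\Q^k$ is the image of $H_2(Y;\Q)$, which lies in the radical of the intersection form. For a definite loop this map is therefore onto, and its kernel equals the radical. In particular, the attaching circles are rationally null-homologous and $H_1(Y;\Q)\to H_1(W;\Q)$ is an isomorphism. Turning $W$ upside down gives the same statements for $Y'$.

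\begin{lem}\label{lem:loop}
Let $K\subset Y$ be cosmetic, with surgery slope at distance $\Delta$ from the meridian. For one of the two orientations of $Y$ there is a definite loop whose attaching circles are $K$ and a chain of $k-1$ unknots in a ball. The spheres given by these unknots span a lattice of determinant $\pm\Delta$.
\end{lem}
\begin{proof}
The rational longitude is the only slope whose filling has the same first Betti number as the exterior of $K$. Since the meridian and the surgery slope have diffeomorphic fillings, neither is the rational longitude. Fix a framing of $K$, and let $r$ and $s$ be the coefficients of the surgery slope and of the rational longitude. These are distinct rational numbers, and after possibly reversing the orientation we have $r<s$.

Expand $r=a_1-1/(a_2-1/(\cdots -1/a_k))$ with $a_i\leq -2$ for $i\geq 2$. Attach two-handles along $K$ and a chain of unknots starting with a meridian of $K$, with framings $a_1,\ldots,a_k$. The rational linking matrix is tridiagonal, with diagonal $a_1-s,a_2,\ldots,a_k$. The block of the unknots is negative definite, and its determinant is the denominator $\Delta$ of $r$, up to sign. The Schur complement of this block is $r-s<0$, so the signature is $-k$.
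\end{proof}

For a finite group $G$ and a finitely generated group $\pi$, let $\pi^G$ be the intersection of the kernels of all homomorphisms $\pi\to G$. It is a characteristic subgroup of finite index.

\begin{lem}\label{lem:lift}
Let $W$ be a definite loop at $Y$ whose attaching circles lie in $\pi_1(Y)^G$. Then the cover $\wt Y$ corresponding to $\pi_1(Y)^G$ extends to a regular cover $\wt W$ of $W$, which is a definite loop at $\wt Y$. Its attaching circles are the lifts of those of $W$.
\end{lem}
\begin{proof}
Both $\pi_1(Y)$ and $\pi_1(Y')$ surject onto $\pi_1(W)$, so $\Hom(\pi_1(W),G)$ injects into $\Hom(\pi_1(Y),G)$ and into $\Hom(\pi_1(Y'),G)$. The first injection is onto by assumption. The two targets have the same finite cardinality, so the second is onto as well. Hence the cover $\wt W$ corresponding to $\pi_1(W)^G$ restricts to the covers corresponding to $\pi_1(Y)^G$ and $\pi_1(Y')^G$, and $h$ lifts to a diffeomorphism $\wt h$ between these.

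Let $d$ be the degree of the cover, so that $\wt W$ has $dk$ two-handles. Identifying the two ends by $\wt h$ and by $h$ gives a $d$-fold cover of closed oriented four-manifolds. Novikov additivity and the multiplicativity of the signature yield $\sigma(\wt W)=d\sigma(W)=-dk$.
\end{proof}

\section{Null-homotopic knots}
\label{sec:null}

As recalled above, null-homotopic knots are known to be determined by their complements. We need this fact in the form below. We include a proof for completeness and claim no novelty for the statement.

\begin{thm}\label{thm:null}
A null-homotopic cosmetic knot $K\subset Y$ bounds a disk.
\end{thm}

Assume throughout this section that $K$ is a counterexample. By the uniqueness of oriented prime decompositions we may discard the closed summands of its exterior $X$, and so assume that $X$ is irreducible. Let $\mu$ and $\lambda$ be the meridian and the Seifert longitude. Comparing first homology groups, we see that for a suitable orientation of $\lambda$ the surgery slope is $\mu\lambda^n$ with $n\geq1$. Write $Y'=X(\mu\lambda^n)$.

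Since $K$ is null-homotopic, in $\pi_1(X)$ we have
\begin{equation}\label{eq:word}
\lambda=\prod_i g_i\mu^{\epsilon_i}g_i^{-1},\qquad \epsilon_i=\pm1,\quad \sum_i\epsilon_i=0 .
\end{equation}
So the identity of $\pi_1(X)$ induces a surjection $\pi_1(Y')\to\pi_1(Y)$. It is an isomorphism, because $\pi_1(Y)$ is Hopfian. Thus $\mu$ and $\mu\lambda^n$ have the same normal closure, this normal closure contains $\lambda$, and the cores of both fillings are null-homotopic.

\subsection{The first Betti number of $Y$ is positive}
Here we use Gabai's theorem, as in \cite{Lackenby}. A three-manifold $V$ bounded by two tori is an \emph{$I$-cobordism} if the first homology of each torus injects into $H_1(V)$.

\begin{thm}(Gabai, \cite[Theorem~1.8]{Gabai})\label{thm:gabai}
Let $X$ be irreducible with torus boundary, and let $S$ be a closed norm minimizing surface representing a nonzero class of $H_2(X,\partial X)$. Assume that every torus which is $I$-cobordant to $\partial X$ within $X\setminus S$ is boundary parallel. Then for all slopes $\alpha$, with at most one exception, the core of the filling has infinite order in $\pi_1(X(\alpha))$. \qed
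\end{thm}

If $b_1(Y)>0$, then our $X$ contains such a surface $S$. A torus which is $I$-cobordant to $\partial X$ in $X\setminus S$ is incompressible, since otherwise it would bound a solid torus containing $S$. By Kneser--Haken finiteness we can write $X=V\cup X_1$, where $V$ is an $I$-cobordism (possibly a collar of $\partial X$) and $(X_1,S)$ satisfies the hypotheses of Theorem~\ref{thm:gabai}. The two boundary tori of $V$ span the same plane in $H_1(V;\Q)$.

Let $\alpha$ be $\mu$ or $\mu\lambda^n$. The core of the filling has infinite order in $H_1(V(\alpha))$ but is null-homotopic in $X(\alpha)$. Hence $\partial X_1$ compresses in $V(\alpha)$, which is then the connected sum of a solid torus and a closed manifold $\Sigma$. The meridian $\alpha_1$ of this solid torus is proportional to $\alpha$ in $H_1(V;\Q)$. Collapsing $\Sigma$ maps the core of $X(\alpha)$ to a nonzero power of the core of $X_1(\alpha_1)$, so the latter has finite order. The two choices of $\alpha$ give two different exceptional slopes $\alpha_1$, contradicting Theorem~\ref{thm:gabai}.

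\subsection{$Y$ is a rational homology sphere}
We adapt the holonomy perturbation argument of Kronheimer and Mrowka \cite{KMsu2}. Put $\xi=\operatorname{diag}(i,-i)$. Let $\mathcal P\subset\R^2$ consist of the pairs $(a,b)$ for which some $\rho\colon\pi_1(X)\to SU(2)$ has $\rho(\mu)=e^{a\xi}$ and $\rho(\lambda)=e^{b\xi}$. This set is closed, and invariant under negation and under translation by $2\pi\Z^2$. Twisting by a character $\pi_1(X)\to\{\pm1\}$ shows that it is also invariant under translation by $(\pi,0)$.

\begin{lem}\label{lem:graph}
For every smooth, odd, $2\pi$-periodic function $g$, the set $\mathcal P$ meets the curve $b=\pi+g(a)$.
\end{lem}
\begin{proof}
Let $Z=X(\lambda)$, and let $w$ be dual to the core of this filling. By \cite[Section~2]{KMsu2}, there is a holonomy perturbation along the core whose critical points on the bundle with determinant $w$ correspond to the representations lying over the given curve. If there are none, then the framed instanton homology $I^\#(Z,w;\Q)$ vanishes.

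Since $b_1(Z)=1$, we have $Z=Z_1\#\Sigma$ with $Z_1$ prime and $\Sigma$ a rational homology sphere. By \cite{Ni}, $Z_1$ is not $S^1\times S^2$, so it is irreducible. As $w$ is odd on a generator of $H_2(Z_1)$, we have $I^w_*(Z_1;\Q)\neq0$ by \cite[Theorem~7.21]{KMsutures}. We now use three facts from \cite{Scaduto}: for an admissible bundle, $I^w_*\neq 0$ implies $I^\#\neq0$; the Euler characteristic of $I^\#(\Sigma,w)$ is $|H_1(\Sigma)|$; and $I^\#$ takes connected sums to tensor products. They give $I^\#(Z,w;\Q)\neq0$.
\end{proof}

Both $\mu$ and $\mu\lambda^n$ have $\lambda$ in their normal closure, hence
\begin{equation}\label{eq:lines}
\text{if $(a,b)\in\mathcal P$ and $a$ or $a+nb$ lies in $\pi\Z$, then $b\in2\pi\Z$.}
\end{equation}
Consider the path which runs from $(0,\pi)$ along the line $a+nb=n\pi$ to $(\pi,\pi-\frac{\pi}{n})$, and then vertically to $(\pi,\pi)$. We distinguish two cases.

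\smallskip

{\bf Case I}: $n\geq2$. By \eqref{eq:lines} the path misses the closed set $\mathcal P$. Every neighborhood of the path contains the graph of $\pi+g$ over $[0,\pi]$ for some smooth, odd, $2\pi$-periodic $g$. By the symmetries of $\mathcal P$, this contradicts Lemma~\ref{lem:graph}.

\smallskip

{\bf Case II}: $n=1$. Now the path meets $\mathcal P$ only in its corner $(\pi,0)$. We will show that for small $\delta>0$ the segment $[-\delta,0]\times\{\delta\}$ misses $\mathcal P$. Its translate by $(\pi,0)$ cuts off the corner, and we can then conclude as in Case~I.

For $\rho\colon\pi_1(Y)\to SU(2)$ define, in the notation of \eqref{eq:word},
\[
\Lambda_\rho=\sum_i\epsilon_i\Ad\rho(g_i).
\]
We claim that $1+\Lambda_\rho$ is positive definite. Let $W$ be the trace of the surgery, oriented so that $\sigma(W)=-1$. Both ends of $W$ have the same fundamental group as $W$. The relation \eqref{eq:word} describes a singular disk bounded by $\lambda$, which meets $K$ with signs $\epsilon_i$ and group elements $g_i$. It follows that the intersection form of $W$ twisted by $\Ad\rho$ is the sum of a zero form and the symmetric form $-(1+\Lambda_\rho)$.

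This last form is nondegenerate. Indeed, as $K$ is null-homotopic, every vector of $\mathfrak{su}(2)$ is the value $u(\mu)$ of a cocycle $u\in Z^1(\pi_1(X);\Ad\rho)$, and $u(\mu\lambda)=(1+\Lambda_\rho)u(\mu)$. If $u(\mu\lambda)=0$, then $u$ vanishes on the normal closure of $\mu\lambda$, so $u(\mu)=0$. Hence the number $\nu(\rho)$ of negative eigenvalues of $1+\Lambda_\rho$ is constant on each of the finitely many components of $\Hom(\pi_1(Y),SU(2))$.

Extending over $W$ and using $Y'\cong Y$ defines a self-homeomorphism $\theta$ of this space. Let $r(\rho)$ be the Atiyah--Patodi--Singer invariant of $(Y,\Ad\rho)$. It is locally bounded, hence bounded. With the appropriate sign convention, the index theorem \cite{APS} gives
\[
r(\theta\rho)-r(\rho)=\sigma(W;\Ad\rho)-3\sigma(W)=2\nu(\rho)\geq0 .
\]
The $\theta$-orbit of $\rho$ returns to the component of $\rho$ infinitely often. As $r$ is bounded, $\nu(\rho)=0$, which proves the claim.

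Suppose now that representations $\rho_j$ give points $(a_j,b_j)\in\mathcal P$ with $b_j>0$, $b_j\to0$ and $-b_j\leq a_j\leq0$. By \eqref{eq:lines} we have $a_j\neq0$ for large $j$. A subsequence of the $\rho_j$ converges to a representation $\rho$ of $\pi_1(Y)$. Applying $\rho_j$ to \eqref{eq:word} gives
\[
b_j\xi=a_j\sum_i\epsilon_i\Ad\rho_j(g_i)\xi+O(a_j^2).
\]
Since $b_j/a_j\leq-1$, in the limit $\xi$ is an eigenvector of $\Lambda_\rho$ with eigenvalue at most $-1$. This contradicts the claim, and completes the proof of Theorem~\ref{thm:null}. \qed

\section{The lattice of a definite loop}
\label{sec:lattice}

Fix a definite loop $W$ at $Y$ with $k$ handles. For $i\in\Z$ let $W_i$ be a copy of $W$, and glue these end to end using $h$, so that $W_i$ runs from $Y_i$ to $Y_{i+1}$. For a finite or infinite interval $I\subset\Z$ put $W_I=\bigcup_{i\in I}W_i$.

Let $V_i$ be the quotient of $H_2(W_i;\Q)$ by the radical. We equip it with the negative of the intersection form, which is positive definite. By additivity of the signature every finite stack $W_I$ is a definite loop. So $H_2(W_I;\Q)$ modulo its radical is the orthogonal sum $V_I=\bigoplus_{i\in I}V_i$. The \emph{$i^{th}$ component} of a class is determined by its intersection numbers with $H_2(W_i)$, and thus by its restriction to $H_2(W_i,\partial W_i)$.

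Let $L_I\subset V_I$ be the image of $H_2(W_I;\Z)$. We write $L_i$, $L_{\leq i}$ and $L_{\geq i}$ with the evident meaning, and call $L=L_\Z$ the \defin{lattice} of the loop. Its elements have finitely many nonzero components. The isomorphism $V_i\to H_2(W_i,Y_i;\Q)$ lets us regard
\[
F_i=H_2(W_i,Y_i;\Z),
\]
the free abelian group on the handles, as a subgroup of $V_i$.

We call the loop \defin{$\ell$-trivial} if its attaching circles vanish in $H_1(Y;\Zl)$, where $\Zl$ is the localization of $\Z$ at the prime $\ell$.

\begin{lem}\label{lem:basic}
The lattice has the following properties.
\begin{enumerate}
\item $L_I=L\cap V_I$ for every interval $I$.
\item Taking the $i^{th}$ component gives an isomorphism $L_{\leq i}/L_{\leq i-1}\to F_i$.
\item The loop is $\ell$-trivial if and only if $L\otimes\Zl=\bigoplus_iL_i\otimes\Zl$.
\end{enumerate}
\end{lem}
\begin{proof}
For $-\infty\leq a\leq b$ we have the exact sequence
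\[
H_2(W_{[a,b-1]})\to H_2(W_{[a,b]})\to F_b\to H_1(W_{[a,b-1]})\to H_1(W_{[a,b]})\to0,
\]
where $W_{[b,b-1]}$ means $Y_b$. The map to $F_b$ is the $b^{th}$ component. So a class whose last component vanishes comes from a shorter stack. The same holds at the other end, and (1) follows.

Take $a=-\infty$. The group $H_1(W_{\leq b-1})$ is a quotient of $H_1(Y_b)$, so it is finitely generated. By translation it is isomorphic to $H_1(W_{\leq b})$. The surjection between these two groups is therefore injective, and the map to $F_b$ is onto. This proves (2).

Taking $a=b$, we see that the loop is $\ell$-trivial exactly when $L_b\otimes\Zl=F_b\otimes\Zl$. If this holds, then any element of $L\otimes\Zl$ can be reduced to zero by repeatedly subtracting its last nonzero component, which lies in some $L_b\otimes\Zl$. The converse follows from (2).
\end{proof}

We quote two results. The first concerns the twisted correction terms $\underline d$, which are defined for all torsion spin$^c$ structures on closed oriented three-manifolds.

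\begin{thm}(Behrens--Golla, \cite{BG})\label{thm:BG}
Let $(Z,\mathfrak s)$ be a negative semidefinite spin$^c$ cobordism from $(Y,\mathfrak t)$ to $(Y',\mathfrak t')$, with $\mathfrak t$ and $\mathfrak t'$ torsion. If $H_1(Y;\Q)\to H_1(Z;\Q)$ is injective, then
$c_1(\mathfrak s)^2+b_2^-(Z)\leq4\underline d(Y',\mathfrak t')-4\underline d(Y,\mathfrak t)+2b_1(Y')-2b_1(Y)$. \qed
\end{thm}

\begin{thm}(Elkies, \cite{Elkies})\label{thm:Elkies}
If every characteristic vector of a positive definite unimodular lattice of rank $m$ has square at least $m$, then the lattice is $\Z^m$. \qed
\end{thm}

\begin{prop}\label{prop:diagonal}
The lattice $L$ of a definite loop has an orthonormal basis.
\end{prop}
\begin{proof}
We first diagonalize cyclic versions of $L$, and then lift their bases to $L$.

\smallskip

{\bf Step I}: \emph{Closing up the stack.} Let $M_n$ be the closed four-manifold obtained by identifying the two ends of $W_{[0,n-1]}$. In the unimodular lattice $H_2(M_n)/\Tors$, let $R$ be the smallest primitive sublattice containing the image of $H_2(Y_0)$. It is isotropic, so $C_n=R^\perp/R$ is unimodular. All the groups $H_2(Y_i;\Q)$ have the same image in $H_2(W_{[0,n-1]};\Q)$, namely the radical. Hence a class lies in $R^\perp$ if and only if its intersection with one, or equivalently with each, $Y_i$ is torsion in $H_1(Y_i)$. Rationally these are the classes coming from $W_{[0,n-1]}$. Taking components therefore identifies $C_n$, with the sign of its form reversed, with a lattice of rank $kn$ in $V_{[0,n-1]}$.

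Let $c$ be a characteristic vector of $C_n$. Identify $C_n$ with a complement of $R$ in $R^\perp$. Its orthogonal complement in $H_2(M_n)/\Tors$ is unimodular and contains $R$ as an isotropic summand of half rank, so it has a characteristic vector lying in $R$. Adding this vector to $c$, we obtain a characteristic vector of $H_2(M_n)/\Tors$ which lies in $R^\perp$. Modulo torsion it is dual to $c_1(\mathfrak s)$ for a spin$^c$ structure $\mathfrak s$ on $M_n$, and $\mathfrak s|_{Y_0}$ is torsion.

Cut $M_n$ open along $Y_0$ and apply Theorem~\ref{thm:BG}. The two ends are the same spin$^c$ manifold, so $-|c|^2+kn\leq0$. By Theorem~\ref{thm:Elkies}, $C_n$ has an orthonormal basis.

\smallskip

{\bf Step II}: \emph{Lifting unit vectors.} The $i^{th}$ component of an element of $C_n$ pairs integrally with the lattice $L_i$, which has full rank in $V_i$. So there is an $\varepsilon>0$, independent of $n$, such that every nonzero component has square at least $\varepsilon$. Let $\tau=|\Tors H_1(Y)|$, and let $n>(\tau+1)/\varepsilon$ be a multiple of $\tau!$.

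Suppose that $e\in H_2(M_n)$ represents a unit vector of $C_n$. It has at most $1/\varepsilon$ nonzero components, so it has $\tau$ cyclically consecutive zero components. Among the $\tau+1$ levels adjacent to these, there are two, say $Y_i$ and $Y_j$ with $0<j-i\leq\tau$, which $e$ meets in the same element of $\Tors H_1(Y)$.

Restrict $e$ to a relative class on $W_{[i,j-1]}$, and repeat this class periodically around $M_n$. This is possible because $j-i$ divides $n$ and the boundaries match. We get a class $z\in H_2(M_n)$ which has all components zero and meets $Y_i$ in the same homology class as $e$. Thus $e-z$ represents the same vector of $C_n$ as $e$. Its intersection with $Y_i$ vanishes in $H_1(Y_i)$, so it comes from $H_2(W_{[i,i+n-1]})$. This shows that every unit vector of $C_n$ is the image of a unit vector of $L$ under the map $q_n\colon L\to C_n$ induced by the covering $W_\Z\to M_n$.

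\smallskip

{\bf Step III}: \emph{The unit vectors span $L$.} The form on $L$ is integral and positive definite. So its unit vectors are pairwise orthogonal up to sign, any $x\in L$ is orthogonal to all but finitely many of them, and they span an orthogonal summand. Suppose that $x\in L$ is orthogonal to all of them. The set of unit vectors is translation invariant, so $q_n(x)$ is orthogonal to all their images. By Steps I and II we get $q_n(x)=0$ for arbitrarily large $n$. Since $x$ has finitely many nonzero components, $x=0$.
\end{proof}

\section{PCSC and nilpotent quotients}
\label{sec:nilpotent}

\subsection{The first homology}
We begin by showing that the loop of a cosmetic surgery is $\ell$-trivial for most primes.

\begin{prop}\label{prop:base}
If $\ell$ does not divide $\Delta$, then the loop of Lemma~\ref{lem:loop} is $\ell$-trivial.
\end{prop}
\begin{proof}
Let $t$ be the translation of $W_\Z$, and put $A=\Zl[t,t^{-1}]$. Up to sign, $t$ permutes the unit vectors of $L$ freely. By Proposition~\ref{prop:diagonal}, $L\otimes\Zl$ is then a free $A$-module, on which the hermitian form $(x,y)=\sum_i(x\cdot t^iy)t^i$ is unimodular. Its rank is $k$, since $L\otimes\Q=V_0[t,t^{-1}]$.

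Let $P\subset L_0$ be spanned by the $k-1$ spheres of Lemma~\ref{lem:loop}. As $\Delta$ is a unit of $A$, the submodule $P\otimes A$ is unimodular, and splits off orthogonally. Its complement is projective of rank one over the unique factorization domain $A$. It is therefore free, on a generator $v$ for which $(v,v)$ is a unit.

If $v_0$ spans the orthogonal complement of $P$ in $V_0$, then $v=f(t)v_0$ for some $f\in\Q[t,t^{-1}]$. Now $(v,v)=f(t)f(t^{-1})|v_0|^2$ is a unit, so $f$ is a monomial. Hence $L\otimes\Zl$ is spanned by vectors each of which lies in a single $V_i$, and Lemma~\ref{lem:basic} applies.
\end{proof}

\subsection{Passing to $\ell$-group covers}
The next proposition is the main step of the paper.

\begin{prop}\label{prop:step}
Let $\wt W\to W$ be a cover of definite loops as in Lemma~\ref{lem:lift}, whose deck group $Q$ is an $\ell$-group. If $W$ is $\ell$-trivial, then so is $\wt W$.
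\end{prop}
\begin{proof}
The objects of Section~\ref{sec:lattice} associated with $\wt W$ will carry a tilde. The lift $\wt h$ conjugates deck transformations to deck transformations, so $p\colon\wt W_\Z\to W_\Z$ is a regular cover with group $Q$. The map $p_*\colon\wt L\to L$ respects components, is rationally onto, and satisfies
\begin{equation}\label{eq:push}
p_*x\cdot p_*y=\sum_{g\in Q}x\cdot gy .
\end{equation}
Let $J\subset\Z[Q]$ be the augmentation ideal. Since $Q$ permutes the handles freely, $\wt F_i$ is a free $\Z[Q]$-module, and $p_*\colon\wt F_i\to F_i$ has kernel $J\wt F_i$.

We first show that $Q$ acts freely on the set of pairs $\pm e$ of unit vectors of $\wt L$. Given $e$, let $E$ be the span of its $Q$-orbit, and choose $b$ with $E\subset\wt L_{\geq b+1}$. The orthogonal projection $\wt L\to E$ vanishes on $\wt L_{\leq b}$, so $E$ is a direct summand of the $\Z[Q]$-module $\wt L/\wt L_{\leq b}$. By Lemma~\ref{lem:basic}(2) this module is isomorphic to $\bigoplus_{i>b}\wt F_i$, which is free. If $ge=\pm e$, then $\Z e$ is a summand of $E$ over the cyclic group $\langle g\rangle$, so it is a projective $\Z[\langle g\rangle]$-module. A nontrivial finite cyclic group has nonzero Tate cohomology with coefficients in $\Z$, for either sign action. Thus $g=1$.

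By Proposition~\ref{prop:diagonal}, $\wt L$ is therefore the free $\Z[Q]$-module on a set of unit vectors $e_j$. By \eqref{eq:push} the vectors $p_*e_j$ are orthonormal. They span an orthogonal summand of $L$, and they span $L$ rationally, so they form a basis. Consequently $p_*$ induces an isomorphism
\begin{equation}\label{eq:coinv}
\wt L/J\wt L\longrightarrow L .
\end{equation}

Next we check that $p_*\wt L_{\leq i}=L_{\leq i}$. Let $x\in L_{\leq i}$, and write $x=p_*y$ with $y\in\wt L_{\leq b}$. If $b>i$, then the $b^{th}$ component of $y$ maps to zero in $F_b$, so it lies in $J\wt F_b$. By Lemma~\ref{lem:basic}(2) it is also the $b^{th}$ component of some $y'\in J\wt L_{\leq b}$. Then $y-y'\in\wt L_{\leq b-1}$ still maps to $x$, and we can repeat the argument. Turning the cobordisms upside down gives $p_*\wt L_{\geq i}=L_{\geq i}$ in the same way.

Finally, consider the $\Z[Q]$-module
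\[
T_i=\wt L/(\wt L_{\leq i-1}+\wt L_{\geq i}).
\]
By the Mayer--Vietoris sequence it is a subquotient of $H_1(\wt Y_i)$, so it is finitely generated. By \eqref{eq:coinv} and the preceding paragraph, $T_i/JT_i=L/(L_{\leq i-1}+L_{\geq i})$. Since $W$ is $\ell$-trivial, this group vanishes after tensoring with $\Zl$. The ring $\Zl[Q]$ is local, because $Q$ is an $\ell$-group. Nakayama's lemma now gives $T_i\otimes\Zl=0$ for every $i$. Hence $\wt L\otimes\Zl=\bigoplus_i\wt L_i\otimes\Zl$, and $\wt W$ is $\ell$-trivial by Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{cor}\label{cor:tower}
The attaching circles of an $\ell$-trivial definite loop at $Y$ are trivial in every finite $\ell$-group quotient of $\pi_1(Y)$.
\end{cor}
\begin{proof}
Put $G=\Z/\ell\Z$, and define $\Gamma_0=\pi_1(Y)$ and $\Gamma_{j+1}=\Gamma_j^G$. The attaching circles vanish in $H_1(Y;\Z/\ell\Z)$, so they lie in $\Gamma_1$. By Lemma~\ref{lem:lift} and Proposition~\ref{prop:step}, their lifts are the attaching circles of an $\ell$-trivial definite loop at the corresponding cover. By induction they lie in every $\Gamma_j$. The analogous series of a finite $\ell$-group reaches the trivial group, so any homomorphism from $\Gamma_0$ to a finite $\ell$-group kills some $\Gamma_j$.
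\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:residual}]
The loop of Lemma~\ref{lem:loop} is $\ell$-trivial. This is clear if $K$ is null-homologous, and is Proposition~\ref{prop:base} if $\ell$ does not divide $\Delta$. Corollary~\ref{cor:tower} gives the first assertion. If $\pi_1(Y)$ is residually $\ell$, it follows that $K$ is null-homotopic, and Theorem~\ref{thm:null} shows that $K$ bounds a disk.
\end{proof}

\section{Slopes at large distance}
\label{sec:large}

To apply Theorem~\ref{thm:residual} to all knots in a cover, we must keep $\Delta$ below a fixed prime. For hyperbolic pieces we compare core geodesics with the systole, as in \cite{BHW, FPS}.

\begin{thm}(Hodgson--Kerckhoff, \cite{HK})\label{thm:HK}
There is a constant $C$ with the following property. If $\alpha$ is a slope of normalized length at least $C$ on a cusp of a finite volume hyperbolic three-manifold $M$, then $M(\alpha)$ is hyperbolic, and the core of the filling is isotopic to a geodesic of length less than $1$. \qed
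\end{thm}

For Seifert fibered pieces we need the following observation.

\begin{lem}\label{lem:twist}
There is a constant $C'$ with the following property. Let $Y'$ be obtained from a closed oriented three-manifold $Y$ by regluing along an incompressible torus $T$ with the $m^{th}$ power of a Dehn twist. If $Y'\cong Y$, then $|m|\leq C'$.
\end{lem}
\begin{proof}
We may assume $m>0$. Let $B_m$ be the torus bundle whose monodromy is this power of the Dehn twist. Form a four-manifold $U$ from $Y\times[0,1]$ and $B_m\times[0,1]$ by identifying a neighborhood of $T$ in $Y\times\{1\}$ with a neighborhood of a fiber in $B_m\times\{1\}$. Then $\partial U=Y'\sqcup-Y\sqcup-B_m$. Up to homotopy, $U$ consists of three pieces attached to two tori along incompressible boundary components, and each component of $\partial U$ is the union of two of the pieces. So all three components are $\pi_1$-injective.

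By the Mayer--Vietoris sequence, $H_2(U)$ modulo the images of $H_2(Y)$ and $H_2(B_m)$ embeds in $H_1(T)$. Hence $|\sigma(U)|\leq2$. For the same reason the $L^2$-signature $\sigma^{(2)}(U)$ vanishes, as $T$ is $L^2$-acyclic. The Cheeger--Gromov invariants $\rho^{(2)}$ of the universal covers of the boundary components add up to $\sigma^{(2)}(U)-\sigma(U)$, see \cite{CG, LS}. If $Y'\cong Y$, we conclude that $|\rho^{(2)}(B_m)|\leq2$.

The manifold $B_m$ is a circle bundle over the torus with Euler number $\pm m$. The $m$-fold cyclic cover $B_1\to B_m$ extends to a branched cover of the associated disk bundles. The $L^2$ eta invariant is multiplicative in finite covers, so the $G$-signature theorem \cite{APS} gives
\[
|\rho^{(2)}(B_1)-m\rho^{(2)}(B_m)|=\sum_{j=1}^{m-1}\Bigl(\csc^2\frac{\pi j}{m}-1\Bigr)=\frac{(m-1)(m-2)}{3}.
\]
Thus $|\rho^{(2)}(B_m)|$ tends to infinity with $m$, and the lemma follows.
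\end{proof}

A group has \emph{unique roots} if $x^m=y^m$ with $m\geq1$ implies $x=y$. Put $D=\max\{1,C^2,C'\}$.

\begin{prop}\label{prop:distance}
Let $Y$ be closed, oriented and aspherical. Assume that $\pi_1(Y)$ has unique roots, and that no hyperbolic piece of the JSJ decomposition of $Y$ contains a closed geodesic of length less than $1$. If $X$ is irreducible with incompressible torus boundary and $X(\alpha)\cong X(\beta)\cong Y$, then $\Delta(\alpha,\beta)\leq D$.
\end{prop}
\begin{proof}
Choose a counterexample $X$ with the smallest number of JSJ pieces. Put $\Delta=\Delta(\alpha,\beta)>D$, and let $M$ be the piece containing $\partial X$.

\smallskip

{\bf Case I}: \emph{$M$ is hyperbolic.} The distance $\Delta$ is at most the product of the normalized lengths of $\alpha$ and $\beta$. So one of them, say $\alpha$, has normalized length at least $C$. By Theorem~\ref{thm:HK}, $M(\alpha)$ is a hyperbolic JSJ piece of $Y$ with a closed geodesic of length less than $1$, contrary to our assumption.

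\smallskip

{\bf Case II}: \emph{$M$ is Seifert fibered.} Let $f$ be the fiber slope on $\partial X$, and let $\gamma\in\{\alpha,\beta\}$ be different from $f$. The fibration extends over $M(\gamma)$, with the core as a fiber of order $\Delta(\gamma,f)$. If $M(\gamma)$ is a solid torus, then the core is a regular fiber, since $M$ is not $T^2\times[0,1]$. In that case $M$ is a cable space.

Otherwise $M(\gamma)$ is $\pi_1$-injective in $Y$, and its base orbifold is Euclidean or hyperbolic. We claim that it has no singular fibers. A singular fiber $x$ is a root of the regular fiber. By uniqueness of roots, $x$ commutes with the centralizer of the regular fiber, which has index at most two in $\pi_1(M(\gamma))$. But $x$ maps to a nontrivial rotation in the infinite orbifold group, and such a rotation has finite centralizer. This proves the claim.

In either case $\Delta(\gamma,f)=1$. Since $\Delta>1$, neither $\alpha$ nor $\beta$ equals $f$, and with suitable orientations $\beta=\alpha+\Delta f$.

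If $M(\alpha)$ is not a solid torus, then its base is a surface of nonpositive Euler characteristic. So the core lies on an incompressible vertical torus, which induces the framing $f$. The surgery amounts to regluing along this torus with the $\pm\Delta^{th}$ power of a Dehn twist, contradicting Lemma~\ref{lem:twist}.

If $M(\alpha)$ is a solid torus, then so is $M(\beta)$. Their meridians are at distance $w^2\Delta$, where $w\geq2$ is the winding number of the cable \cite{GordonSat}. Removing $M$ from $X$ gives a counterexample with fewer pieces, which is again a contradiction.
\end{proof}

The required covers are supplied by the following theorem.

\begin{thm}(Aschenbrenner--Friedl, \cite{AF})\label{thm:AF}
Let $Y$ be a compact three-manifold. For all but finitely many primes $\ell$, the group $\pi_1(Y)$ has a finite index subgroup which is residually $\ell$. \qed
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
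For (1), choose a prime $\ell$ and a finite index normal subgroup of $\pi_1(Y)$ which is residually $\ell$, and let $G$ be the quotient. Then $H=\pi_1(Y)^G$ is contained in this subgroup, so it is residually $\ell$ as well. Let $m=|\Tors H_1(H)|$, and let $N\subset H$ be the preimage of the torsion-free subgroup $mH_1(H)$. This is a characteristic subgroup of finite index in $\pi_1(Y)$.

Let $K$ be a cosmetic knot representing an element of $N$. By Lemma~\ref{lem:lift}, the loop of Lemma~\ref{lem:loop} lifts to a definite loop at the cover corresponding to $H$. The attaching circles of the lifted loop are torsion in $H_1(H)$, and they lie in $mH_1(H)$, so they are null-homologous. By Corollary~\ref{cor:tower} they are trivial in $H$. Thus $K$ is null-homotopic, and it bounds a disk by Theorem~\ref{thm:null}.

For (2), Theorem~\ref{thm:AF} provides two distinct primes $\ell,\ell'>D$ and a finite index subgroup of $\pi_1(Y)$ which is both residually $\ell$ and residually $\ell'$. Such a group has unique roots, since for a prime $q\neq\ell$ the map $x\mapsto x^q$ is injective on every finite $\ell$-group, and likewise for $\ell'$. In particular it is torsion-free. If $Y$ is irreducible, its hyperbolic JSJ pieces contain finitely many closed geodesics (primitive or not) of length less than $1$. By residual finiteness we can pass to a smaller finite index normal subgroup containing none of them. Let $\wt Y$ be the resulting cover.

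Let $Z$ be a finite cover of $\wt Y$, and suppose that $K\subset Z$ is a cosmetic knot with irreducible, boundary-incompressible exterior. Let $\Delta$ be the distance of its surgery slope from the meridian. If $Z$ is reducible, then $\Delta=1$, because two reducible fillings of an irreducible manifold are at distance at most one \cite{GLred}. The case $Z=S^3$ is excluded by Theorem~\ref{thm:null}. In the remaining case $Z$ is aspherical, $Y$ is irreducible, and the hyperbolic JSJ pieces of $Z$ cover those of $Y$. Then $\Delta\leq D$ by Proposition~\ref{prop:distance}. So $\ell$ never divides $\Delta$. As $\pi_1(Z)$ is residually $\ell$, Theorem~\ref{thm:residual} shows that $K$ bounds a disk. This contradicts the incompressibility of the boundary of its exterior.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
A finitely generated residually torsion-free nilpotent group is residually $\ell$ for every prime $\ell$ \cite{Gruenberg}. The first statement follows by applying Theorem~\ref{thm:residual} with a prime not dividing $\Delta$.

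For the second, realize the fundamental group as a subgroup $\Gamma\subset SL_2(\mathcal O)$, where $\mathcal O$ is a ring of $S$-integers in a number field. For a nonzero prime ideal $\mathfrak p$, the principal congruence subgroup $\Gamma(\mathfrak p)$ is the kernel of $\Gamma\to SL_2(\mathcal O/\mathfrak p)$. It is residually $\ell$, where $\ell$ is the characteristic of $\mathcal O/\mathfrak p$. It has unique roots, since centralizers of nontrivial elements are infinite cyclic. A nontrivial element of $\Gamma$ lies in only finitely many of these subgroups. So for all but finitely many $\mathfrak p$ we have $\ell>D$, and the cover has no closed geodesic of length less than $1$. Proposition~\ref{prop:distance} and Theorem~\ref{thm:residual} now give the result.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} M.~Aschenbrenner and S.~Friedl, \emph{3-manifold groups are virtually residually $p$}, Mem. Amer. Math. Soc. 225 (2013).

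\bibitem{APS} M.~Atiyah, V.~Patodi and I.~Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. 78 (1975).

\bibitem{BG} S.~Behrens and M.~Golla, \emph{Heegaard Floer correction terms, with a twist}, Quantum Topol. 9 (2018).

\bibitem{BHW} S.~Bleiler, C.~Hodgson and J.~Weeks, \emph{Cosmetic surgery on knots}, Geom. Topol. Monogr. 2 (1999).

\bibitem{CG} J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. 21 (1985).

\bibitem{DL} A.~Daemi and T.~Lidman, \emph{The knot complement problem for nullhomotopic knots}, preprint.

\bibitem{DLM} A.~Daemi, T.~Lidman and M.~Miller Eismeier, \emph{Filtered instanton homology and cosmetic surgery}, arXiv:2410.21248.

\bibitem{Elkies} N.~Elkies, \emph{A characterization of the $\Z^n$ lattice}, Math. Res. Lett. 2 (1995).

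\bibitem{FPS} D.~Futer, J.~Purcell and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. 26 (2022).

\bibitem{Gabai} D.~Gabai, \emph{Foliations and the topology of 3-manifolds II}, J. Differential Geom. 26 (1987).

\bibitem{Gainullin} F.~Gainullin, \emph{Heegaard Floer homology and knots determined by their complements}, Algebr. Geom. Topol. 18 (2018).

\bibitem{GordonSat} C.~Gordon, \emph{Dehn surgery and satellite knots}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem{GordonICM} C.~Gordon, \emph{Dehn surgery on knots}, Proceedings of the ICM (Kyoto, 1990), Math. Soc. Japan, 1991.

\bibitem{GL} C.~Gordon and J.~Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem{GLred} C.~Gordon and J.~Luecke, \emph{Reducible manifolds and Dehn surgery}, Topology 35 (1996).

\bibitem{Gruenberg} K.~Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. 7 (1957).

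\bibitem{Hanselman} J.~Hanselman, \emph{Heegaard Floer homology and cosmetic surgeries in $S^3$}, arXiv:1906.06773.

\bibitem{HK} C.~Hodgson and S.~Kerckhoff, \emph{The shape of hyperbolic Dehn surgery space}, Geom. Topol. 12 (2008).

\bibitem{Kirby} R.~Kirby, \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{KMsu2} P.~Kronheimer and T.~Mrowka, \emph{Dehn surgery, the fundamental group and $SU(2)$}, Math. Res. Lett. 11 (2004).

\bibitem{KMsutures} P.~Kronheimer and T.~Mrowka, \emph{Knots, sutures, and excision}, J. Differential Geom. 84 (2010).

\bibitem{Lackenby} M.~Lackenby, \emph{Dehn surgery on knots in 3-manifolds}, J. Amer. Math. Soc. 10 (1997).

\bibitem{Lee} S.-J.~Lee, \emph{Cosmetic crossings and the knot complement problem}, arXiv:2611.24532.

\bibitem{LLP} A.~Levine, T.~Lidman and L.~Piccirillo, \emph{New constructions and invariants of closed exotic 4-manifolds}, preprint, 2023.

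\bibitem{LS} W.~L\"uck and T.~Schick, \emph{Various $L^2$-signatures and a topological $L^2$-signature theorem}, High-dimensional manifold topology, World Scientific, 2003.

\bibitem{Ni} Y.~Ni, \emph{Null-homotopic knots have Property R}, Math. Proc. Cambridge Philos. Soc. (2023).

\bibitem{NiWu} Y.~Ni and Z.~Wu, \emph{Cosmetic surgeries on knots in $S^3$}, J. Reine Angew. Math. 706 (2015).

\bibitem{OpenAI} OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, September 2026, github.com/openai/math.

\bibitem{Ren} Q.~Ren, \emph{Families of cosmetic surgeries}, arXiv:2604.02672.

\bibitem{Scaduto} C.~Scaduto, \emph{Instantons and odd Khovanov homology}, J. Topol. 8 (2015).

\bibitem{SSz} A.~Stipsicz and Z.~Szab\'o, \emph{Purely cosmetic surgeries and pretzel knots}, arXiv:2006.06765.

\end{thebibliography}

\end{document}
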